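# A short existence proof for a multiphase Cahn–Hilliard–Brinkman model of tumor growth with chemotaxis and general source terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Signori constructed global weak solutions to a multiphase Cahn–Hilliard–Brinkman system for stratified tumors. We give a short proof of their theorem, including all its regularity statements and its estimate that is independent of the lower bound on the viscosity. When phase fields and nutrients are merged into one unknown, convection and capillary forces are described by the same trilinear form. One inequality for this form yields the energy estimate, the bounds on the pressure and the time derivative, and the passage to the limit. The argument also gives their second result, the Darcy limit, except for two points that we isolate and leave open.

## 1. Introduction

A mature tumor typically consists of proliferating, quiescent and necrotic layers. Diffuse interface models describe these layers by a vector of phase fields, which interacts with nutrients and is transported by the motion of the tissue. A model of this kind with Darcy flow was derived in [9], and a two-phase model with Brinkman flow was analyzed in [7]. Knopf and Signori [10] combined the two.

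**The multiphase model.** Let $\Omega\subset\mathbb R^d$ have boundary $\Gamma$ and outer unit normal $\mathbf n$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. The unknowns are the phase fields $\varphi\in\mathbb R^L$, their chemical potentials $\mu\in\mathbb R^L$, the nutrients $\sigma\in\mathbb R^M$, the velocity $v$ and the pressure $p$. In $Q$ they satisfy

$$
\begin{aligned}
\operatorname{div}v&=S_v(\varphi,\sigma),\\
-\operatorname{div}\mathbf T+\nu v&=(\nabla\varphi)^\top\mu+(\nabla\sigma)^\top N_\sigma(\varphi,\sigma),\\
\partial_t\varphi+\operatorname{div}(\varphi\otimes v)&=\operatorname{div}\big(\mathbb C(\varphi,\sigma)\nabla\mu\big)+S_\varphi(\varphi,\sigma,\mu),\\
\mu&=-\gamma\varepsilon\Delta\varphi+\gamma\varepsilon^{-1}\Psi_\varphi(\varphi)+N_\varphi(\varphi,\sigma),\\
\partial_t\sigma+\operatorname{div}(\sigma\otimes v)&=\operatorname{div}\big(\mathbb D(\varphi,\sigma)\nabla N_\sigma(\varphi,\sigma)\big)-S_\sigma(\varphi,\sigma,\mu).
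\end{aligned}\tag{1.1}
$$

Here $\mathbf T=2\eta(\varphi)Dv+\lambda(\varphi)(\operatorname{div}v)I-pI$, where $Dv$ is the symmetric part of $\nabla v$. Subscripts on $\Psi$ and $N$ denote gradients. The initial data are $\varphi_0$ and $\sigma_0$, and on $\Sigma$ one imposes

$$
\partial_{\mathbf n}\varphi=0,\qquad(\mathbb C\nabla\mu)\mathbf n=0,\qquad(\mathbb D\nabla N_\sigma)\mathbf n=S_\Gamma(\varphi,\sigma),\qquad\mathbf T\mathbf n=0 .
$$

Signs and boundary conditions are written as they enter the variational arguments of [10]. The system is called (MCHB) if $\eta>0$, and (MCHD) if $\eta=\lambda=0$.

**Earlier proofs.** The main theorem of [10], Theorem 3.5 there, asserts that (MCHB) has a global weak solution. Its proof extends that of Ebenbeck and Garcke [7]. The approximate velocity comes from the strong solvability theory of Abels and Terasawa [1] for Stokes operators with variable viscosity. A boundary value problem for the divergence is solved twice, and the approximate phase fields are estimated in $H^2$ and $H^3$ before the limit is taken. The later work [5] on singular potentials relies on the same two solvability results. The work [3] on Forchheimer flow constructs the velocity variationally, but keeps the divergence problem and the higher order estimates.

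**The present proof.** We set $u=(\varphi,\sigma)$ and $w=(\mu,N_\sigma)$. The two transport terms then become $b(u,v,\cdot)$ and the two forces become $b(u,\cdot,w)$, where $b(u,v,z)=\int_\Omega(\nabla u)v\cdot z$. This form obeys the bound familiar from the three-dimensional Navier–Stokes equations,

$$
|b(u,v,z)|\le C\|u\|_{L^2}^{1/2}\|u\|_{H^1}^{1/2}\|v\|_{H^1}\|z\|_{H^1}.
$$

We can therefore follow the construction of Leray–Hopf solutions (see [12]). This shortens the argument in three ways.

- The approximations need only one differential inequality. Strong convergence of $u$ in $L^2(Q)$ identifies all four coupling terms.
- Neither Stokes regularity nor the boundary value problem for the divergence is used. The Lax–Milgram lemma gives the velocity, and a formula gives the pressure.
- Higher regularity is read off from a Poisson equation after the limit. No convex splitting of $\Psi$ is needed.

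The ingredients have precedents. The eigenfunction scheme and the subtraction of a field with divergence $S_v$ come from [7, 10]. The control of $\mu$ for quadratic potentials is found in [7, 8, 10]. A bound for $\operatorname{div}(\sigma v)$ in $L^{4/3}(0,T;(H^1)')$, which is the nutrient transport case of the inequality above, appears in [7]. Regularity of $\varphi$ is also obtained a posteriori in [5]. Our contribution is to apply the inequality to the whole vector $u$, in the forces as well as in the transport terms, so that it carries the entire proof.

The second result of [10], Theorem 3.7 there, concerns the limit $\eta,\lambda\to0$. We do not recover all of it. The nutrient boundary condition, with the associated $L^1$ convergences, is obtained only under a uniform integrability hypothesis. Strong continuity of $\varphi$ in $H^1$ is obtained only for $d=2$. Remark 4.1 explains why the argument in [10] does not settle these two points. They play no role for (MCHB).

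**Structure of this paper.** Section 2 contains the tools, assumptions and statements. The existence theorem is proved in Section 3, and the Darcy limit is treated in Section 4.

## 2. Mathematical analysis

### 2.1. Notation

Function spaces are taken over $\Omega$, and the same symbols are used for scalar and vector-valued functions. We abbreviate $L^q_\Gamma=L^q(\Gamma)$, $L^q(X)=L^q(0,T;X)$, $W^{1,q}(X)=W^{1,q}(0,T;X)$ and $C(X)=C([0,T];X)$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The space $L^2_{\rm div}$ consists of the fields in $L^2$ with divergence in $L^2$. We write $(\nabla u)_{ij}=\partial_ju_i$ and

$$
[f]:=\|f\|^{1/2}\|f\|_{H^1}^{1/2}.
$$

### 2.2. Auxiliary results

We use the following textbook facts for smooth bounded domains in dimension $d\in\{2,3\}$; see [2, 4, 6, 11].

**(F1) Inequalities.** The embedding $H^1\subset L^6$ and the trace map $H^1\to L^4_\Gamma$ are bounded. Hölder's inequality, and the trace map $W^{1,1}\to L^1_\Gamma$ applied to $|f|^2$, give

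$$
\|f\|_{L^3}+\|f\|_{L^2_\Gamma}\le C[f].\tag{2.1}
$$

The Korn, Agmon and interpolation inequalities read

$$
\|v\|_{H^1}\le C(\|v\|+\|Dv\|),\qquad\|f\|_{L^\infty}^2\le C\|f\|_{H^1}\|f\|_{H^2},\qquad\|f\|_{H^2}^2\le C\|f\|_{H^1}\|f\|_{H^3}.
$$

**(F2) The Laplacian.** Let $y\in H^1$ be a weak solution of $-\Delta y=f$, $\partial_{\mathbf n}y=0$, with $f\in H^j$ and $j\in\{0,1\}$. Then $\|y\|_{H^{j+2}}\le C(\|f\|_{H^j}+\|y\|)$. Moreover, $\Delta:H^2\cap H^1_0\to L^2$ is an isomorphism. Hence $R:=\nabla\Delta^{-1}:L^2\to H^1$ is bounded and linear, with $\operatorname{div}Rq=q$.

**(F3) Aubin–Lions–Simon lemma** [11, Cor. 4]. Let $X_0\subset X_1\subset X_2$ be Banach spaces, the first embedding being compact. Consider a sequence whose time derivatives are bounded in $L^q(X_2)$ for some $q>1$. If it is bounded in $L^2(X_0)$, it is relatively compact in $L^2(X_1)$. If it is bounded in $L^\infty(X_0)$, it is relatively compact in $C(X_1)$.

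**(F4) Weak limits.** Let $u_k\to u$ almost everywhere on a finite measure space, and let $f$ be continuous. If $f(u_k)$ is bounded in $L^2$, then $f(u_k)\rightharpoonup f(u)$ in $L^2$. If $f$ is bounded and $y_k\rightharpoonup y$ in $L^2$, then $f(u_k)y_k\rightharpoonup f(u)y$ in $L^2$.

The key inequality requires no condition on the divergence or the boundary values of $v$.

**Lemma 2.1.** *For $u,v,z\in H^1$, the form $b(u,v,z):=\int_\Omega(\nabla u)v\cdot z\,dx$ satisfies*

$$
|b(u,v,z)|\le C\,[u]\,\|v\|_{H^1}\|z\|_{H^1}.\tag{2.2}
$$

**Proof.** Both sides are continuous with respect to the $H^1$ norms, so we may take the functions smooth. Then

$$
b(u,v,z)=\int_\Gamma(u\cdot z)(v\cdot\mathbf n)\,dS-\int_\Omega u\cdot\big((\nabla z)v+(\operatorname{div}v)z\big)\,dx .
$$

Apply Hölder's inequality with exponents $(2,4,4)$ on $\Gamma$ and $(3,2,6)$ in $\Omega$, and then (F1). ∎

### 2.3. Assumptions

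All functions below are continuous. Unless stated otherwise, their argument is $u=(\varphi,\sigma)\in\mathbb R^{L+M}$.

- **A1.** $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a smooth bounded domain, and $T,\nu,\varepsilon,\gamma>0$.
- **A2.** The tensors $\mathbb C$ and $\mathbb D$, acting on $\mathbb R^{L\times d}$ and $\mathbb R^{M\times d}$, are bounded and uniformly positive definite.
- **A3.** $0<\eta_0\le\eta(\varphi)\le\eta_1$ and $0\le\lambda(\varphi)\le\lambda_*$.
- **A4.** $N=\frac\chi2|\sigma|^2-G$, where $\chi>0$ and $G=\sigma\cdot\mathbb B\varphi+\alpha\cdot\varphi+\beta\cdot\sigma+G_0$ has constant coefficients. We fix $C_G>0$ with $|G|\le C_G(|\varphi||\sigma|+|\varphi|+|\sigma|+1)$.
- **A5.** $S_\varphi=\Lambda_\varphi(u)-\theta_\varphi(u)\mu$ and $S_\sigma=\Lambda_\sigma(u)-\theta_\sigma(u)\mu$. The matrices $\theta_\varphi,\theta_\sigma$ are bounded, and $|\Lambda_\varphi|+|\Lambda_\sigma|\le C(1+|u|)$.
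- **A6.** $S_v$ is bounded.
- **A7.** $|S_\Gamma|\le C(1+|u|)$.
- **A8.** $\Psi\in C^2(\mathbb R^L)$ satisfies $\Psi\ge A_\Psi|\varphi|^2-B_\Psi$ with $A_\Psi>0$. Its derivatives of order $j=0,1,2$ are bounded by $C(1+|\varphi|^{4-j})$. In addition, one of the following holds:
  - **A8.1.** $\theta_\varphi$ is uniformly positive definite.
  - **A8.2.** $|\Psi_\varphi|\le C(1+|\varphi|)$.
- **A9.** $\varepsilon<\gamma\chi A_\Psi/C_G^2$.

**Remark 2.2.** Each assumption follows from the one with the same number in [10]. There, in addition, the coefficients are $C^1$, the tensors are symmetric, $S_\Gamma$ is of Robin type, $\Psi$ has a convex splitting, and the bound in A9 is smaller by a factor of 8.

### 2.4. Main results

Put $W(u)=\gamma\varepsilon^{-1}\Psi(\varphi)+N(u)$. The free energy is

$$
E(u)=\int_\Omega\tfrac{\gamma\varepsilon}2|\nabla\varphi|^2+W(u)\,dx .
$$

For vector fields $v,h$ and $\mathbb R^{L+M}$-valued functions $w=(\mu,\rho)$ and $z=(\zeta,\xi)$, define

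$$
\begin{aligned}
a_u(v,h)&=(2\eta\,Dv,Dh)+(\lambda\operatorname{div}v,\operatorname{div}h)+\nu(v,h),\\
m_u(w,z)&=(\mathbb C\nabla\mu,\nabla\zeta)+(\mathbb D\nabla\rho,\nabla\xi)+(\theta_\varphi\mu,\zeta)-(\theta_\sigma\mu,\xi),\\
\ell_u(z)&=(\Lambda_\varphi,\zeta)-(\Lambda_\sigma,\xi)-(S_vu,z)+\int_\Gamma S_\Gamma\cdot\xi\,dS,
\end{aligned}
$$

with all coefficients evaluated at $u$. The Cauchy–Schwarz inequality and (2.1) give

$$
\begin{gathered}
|a_u(v,h)|\le C\,a_u(v,v)^{1/2}\|h\|_{H^1},\qquad|m_u(w,z)|\le C\|w\|_{H^1}\|z\|_{H^1},\\
|\ell_u(z)|\le C(1+[u])\|z\|_{H^1},
\end{gathered}\tag{2.3}
$$

with $C$ independent of $u$ and $\eta_0$. Since $\operatorname{div}(u\otimes v)=(\nabla u)v+(\operatorname{div}v)u$, the weak formulation of (1.1) is

$$a_u(v,h)-(p,\operatorname{div}h)=b(u,h,w),\tag{2.4a}$$

$$\operatorname{div}v=S_v(u),\tag{2.4b}$$

$$\langle\partial_tu,z\rangle+b(u,v,z)+m_u(w,z)=\ell_u(z),\tag{2.4c}$$

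$$(w,z)=\gamma\varepsilon(\nabla\varphi,\nabla\zeta)+(W'(u),z).\tag{2.4d}$$

The two blocks of (2.4c) are the equations for $\varphi$ and $\sigma$. The first block of (2.4d) is the equation for $\mu$, and the second says that $\rho=N_\sigma(u)$. The following is thus [10, Def. 3.4].

**Definition 2.3.** A *weak solution to (MCHB)* is a quintuple $(\varphi,\mu,\sigma,v,p)$ with

$$
\begin{gathered}
\varphi\in W^{1,2}((H^1)')\cap C(L^2)\cap L^\infty(H^1),\qquad\varphi|_\Gamma\in C(L^2_\Gamma),\\
\sigma\in W^{1,4/3}((H^1)')\cap C((H^1)')\cap L^\infty(L^2)\cap L^2(H^1),\qquad\sigma|_\Gamma\in L^4(L^2_\Gamma),\\
\mu,v\in L^2(H^1),\qquad p\in L^{4/3}(L^2),\\
\operatorname{div}(\varphi\otimes v)\in L^2(L^{3/2}),\qquad\operatorname{div}(\sigma\otimes v)\in L^1(L^{3/2}),
\end{gathered}
$$

such that $u=(\varphi,\sigma)$ and $w=(\mu,N_\sigma(u))$ satisfy (2.4) for almost every $t$ and all $h,z\in H^1$, and $u(0)=u_0:=(\varphi_0,\sigma_0)$.

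**Theorem 2.4 (Weak solutions to (MCHB); [10, Thm. 3.5]).** *Assume A1–A9, and let $\varphi_0\in H^1$ and $\sigma_0\in L^2$. Then (MCHB) has a weak solution such that*

$$
\varphi\in C(H^1)\cap L^2(H^3),\qquad\Psi_\varphi(\varphi)\in L^4(L^2)\cap L^2(L^6),
$$

*and*

$$
\begin{aligned}
&\|\varphi\|_{L^\infty(H^1)\cap L^2(H^3)}+\|\sigma\|_{L^\infty(L^2)\cap L^2(H^1)}+\|\sigma\|_{L^4(L^2_\Gamma)}+\|\mu\|_{L^2(H^1)}+\|\nabla N_\sigma(u)\|_{L^2(L^2)}\\
&\quad+\|v\|_{L^2(L^2)}+\|\sqrt{\eta(\varphi)}\,Dv\|_{L^2(L^2)}+\|p\|_{L^{4/3}(L^2)}+\|\Psi_\varphi(\varphi)\|_{L^4(L^2)\cap L^2(L^6)}\\
&\quad+\|\operatorname{div}(\varphi\otimes v)\|_{L^{4/3}(L^{3/2})}+\|\operatorname{div}(\sigma\otimes v)\|_{L^1(L^1)}\le C_B .
\end{aligned}\tag{2.5}
$$

*The constant $C_B$ depends only on $\Omega$, the initial data and the constants in A1–A9 other than $\eta_0$.*

For the Darcy system we distinguish two spaces of nutrient test functions.

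**Definition 2.5.** Let $X=W^{1,4}$ or $X=W^{1,4}_0$. An *$X$-solution to (MCHD)* is a quintuple for which the norms in (2.5) are finite (the viscous term being omitted),

$$
\begin{gathered}
\varphi\in W^{1,8/5}((H^1)')\cap C(L^2),\qquad\varphi|_\Gamma\in C(L^2_\Gamma),\qquad\sigma\in W^{1,1}(X')\cap C((W^{1,4})'),\\
v\in L^2(L^2_{\rm div}),\qquad p\in L^1(W^{1,3/2}_0),\qquad\operatorname{div}(\varphi\otimes v)\in L^{8/5}((H^1)'),
\end{gathered}
$$

and the following hold: $u(0)=u_0$; $\nabla p+\nu v=(\nabla u)^\top w$ and (2.4b) almost everywhere; (2.4c) for $z\in H^1\times X$; and (2.4d) for $z\in H^1$.

A $W^{1,4}$-solution is a weak solution in the sense of [10, Def. 3.6], with Darcy's law read pointwise. The choice $X=W^{1,4}_0$ omits the boundary condition for the nutrients.

**Theorem 2.6 (Darcy limit).** *In the setting of Theorem 2.4, let $\eta_n,\lambda_n$ satisfy A3 for each $n$ and tend to zero uniformly. Let $(\varphi_n,\mu_n,\sigma_n,v_n,p_n)$ be the corresponding solutions.*

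*(a) There is a $W^{1,4}_0$-solution to (MCHD) such that, along a subsequence, $u_n\to u$ almost everywhere in $Q$ and on $\Sigma$, and the following convergences hold for all $s\in[0,1)$.*

| Sequence | weakly (weakly-$*$ in $L^\infty$) in | strongly in |
|---|---|---|
| $\varphi_n$ | $L^\infty(H^1)$, $L^2(H^3)$, $W^{1,8/5}((H^1)')$ | $C(H^s)$, $L^2(H^{2+s})$, $C(L^2_\Gamma)$ |
| $\sigma_n$ | $L^\infty(L^2)$, $L^2(H^1)$, $L^4(L^2_\Gamma)$ | $C((H^1)')$, $L^2(H^s)$, $L^2(L^2_\Gamma)$ |
| $\mu_n$ | $L^2(H^1)$ | |
| $v_n$ | $L^2(L^2_{\rm div})$ | |
| $p_n$ | $L^{4/3}(L^2)$ | |
| $\operatorname{div}(\varphi_n\otimes v_n)$ | $L^{8/5}((H^1)')$, $L^{4/3}(L^{3/2})$ | |

*The map $\varphi:[0,T]\to H^1$ is weakly continuous, and it is continuous if $d=2$.*

*(b) Suppose that $(\nabla\sigma_n)v_n$ is uniformly integrable on $Q$ along this subsequence. Then $\operatorname{div}(\sigma_n\otimes v_n)\rightharpoonup\operatorname{div}(\sigma\otimes v)$ in $L^1(Q)$ and $\sigma_n\rightharpoonup\sigma$ in $W^{1,1}((W^{1,4})')$, and the limit is a $W^{1,4}$-solution.*

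## 3. Construction of weak solutions to the (MCHB) system

**Proof of Theorem 2.4.** The constants $c,C>0$ have the same dependencies as $C_B$. In particular, they depend neither on $\eta_0$ nor on the index $k$ below.

**Step 1: The approximate problem.** Let $P_k$ be the $L^2$ projection, applied to each component, onto the span of the first $k$ Neumann eigenfunctions of $-\Delta$. The first of these is constant. The projection $P_k$ is also orthogonal in $H^1$, and $P_k\to I$ strongly in $L^2$ and in $H^1$. Let $V_k\subset C^\infty(\overline\Omega;\mathbb R^{L+M})$ be its range.

We express $w$, $v$ and $p$ as functions of $u\in V_k$. First, set

$$
w:=(-\gamma\varepsilon\Delta\varphi,0)+P_kW'(u)\in V_k ,
$$

so that (2.4d) holds for $z\in V_k$. Since $N_\sigma$ is affine, the second block of $w$ is exactly $N_\sigma(u)$. We call the first block $\mu$.

Next, set $r:=RS_v(u)$, so that $\|r\|_{H^1}\le C$ by A6. Let $H^1_{\rm sol}=\{h\in H^1:\operatorname{div}h=0\}$. By Korn's inequality, $a_u$ is coercive on $H^1$. The Lax–Milgram lemma therefore gives a unique $v\in r+H^1_{\rm sol}$ with

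$$
a_u(v,h)=b(u,h,w)\qquad\text{for all }h\in H^1_{\rm sol}.
$$

Finally, define $p\in L^2$ by

$$
(p,q):=a_u(v,Rq)-b(u,Rq,w)\qquad\text{for all }q\in L^2.\tag{3.1}
$$

Then (2.4b) holds. So does (2.4a) for every $h\in H^1$, because $h-R\operatorname{div}h\in H^1_{\rm sol}$.

Convergence in $V_k$ implies uniform convergence. Hence $w$, $r$ and the bounded forms $a_u$, $m_u$, $\ell_u$, $b(u,\cdot,\cdot)$ depend continuously on $u$ in their norms. Inversion of operators is continuous, so the same is true of $v$ and $p$. Thus (2.4c) for $z\in V_k$ is an ordinary differential equation in $V_k$ with continuous right-hand side. By Peano's theorem it has a maximal $C^1$ solution $u_k$ with $u_k(0)=P_ku_0$.

**Step 2: The energy estimate.** We drop the index $k$ and put

$$
Y:=1+\|\varphi\|_{H^1}+\|\sigma\|,\qquad Z:=Y+\|w\|_{H^1}.
$$

The identity $N_\sigma(u)=\chi\sigma-\mathbb B\varphi-\beta$ shows that

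$$
\|N_\sigma(u)\|\le CY,\qquad\|u\|_{H^1}\le CZ,\qquad1+[u]\le CY^{1/2}Z^{1/2}.\tag{3.2}
$$

We need lower bounds for $E$ and for $m_u$. By A4, A8 and Young's inequality,

$$
W(u)\ge\Big(\frac{\gamma A_\Psi}\varepsilon-\frac{C_G^2}\chi\Big)|\varphi|^2+\frac\chi4|\sigma|^2-C(1+|u|).
$$

The bracket is positive by A9. Hence $\mathcal E:=E(u)+C_*$ satisfies $Y^2\le C\mathcal E$ for a suitable constant $C_*$.

For $m_u$, we first check that

$$
(\theta_\varphi\mu,\mu)\ge c\|\mu\|^2-CYZ .
$$

Under A8.1 this is immediate. Under A8.2, testing (2.4d) with $(\mu,0)$ gives $\|\mu\|^2\le CY\|\mu\|_{H^1}\le CYZ$, and the inequality follows because $\theta_\varphi$ is bounded. By (3.2) we also have $|(\theta_\sigma\mu,N_\sigma(u))|\le CYZ$ and $Z^2\le C(\|\nabla w\|^2+\|\mu\|^2+YZ)$. Together with A2, these give

$$
m_u(w,w)\ge cZ^2-CYZ.\tag{3.3}
$$

Now test (2.4d) with $\partial_tu$, (2.4c) with $w$, and (2.4a) with $v-r$. The pressure drops out and $b(u,v,w)$ cancels, leaving

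$$
\frac{d}{dt}\mathcal E+a_u(v,v)+m_u(w,w)=a_u(v,r)-b(u,r,w)+\ell_u(w).
$$

By (2.2), (2.3) and (3.2), the right-hand side is at most $\frac12a_u(v,v)+CY^{1/2}Z^{3/2}$. Since $YZ\le Y^{1/2}Z^{3/2}$, Young's inequality and (3.3) yield

$$
\frac{d}{dt}\mathcal E+\frac12a_u(v,v)+cZ^2\le CY^2\le C\mathcal E .
$$

We have $\mathcal E(0)\le C$, because $P_k$ is a contraction in $L^2$ and $H^1$ and $\Psi$ grows at most quartically. Gronwall's lemma gives $Y\le C$. The solution therefore exists on $[0,T]$, and

$$
\int_0^T\big(a_u(v,v)+Z^2\big)\,dt\le C .
$$

By (3.2), $[u]$ is bounded in $L^4(0,T)$. Taking $q=p$ in (3.1) and using (2.2) and (2.3), we get

$$
\|p\|\le C\big(a_u(v,v)^{1/2}+[u]\,\|w\|_{H^1}\big),
$$

which is bounded in $L^{4/3}(0,T)$. Altogether,

$$
\begin{aligned}
&\|\varphi\|_{L^\infty(H^1)}+\|\sigma\|_{L^\infty(L^2)\cap L^2(H^1)}+\|w\|_{L^2(H^1)}\\
&\qquad+\|v\|_{L^2(L^2)}+\|\sqrt{\eta(\varphi)}\,Dv\|_{L^2(L^2)}+\|p\|_{L^{4/3}(L^2)}\le C.
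\end{aligned}\tag{3.4}
$$

**Step 3: Passage to the limit.** By Korn's inequality, $v_k$ is bounded in $L^2(H^1)$, with a bound depending on $\eta_0$. For $z\in H^1$ we have $(\partial_tu_k,z)=(\partial_tu_k,P_kz)$. Thus (2.4c), (2.2) and (2.3) give

$$
\|\partial_tu_k\|_{(H^1)'}\le C\big([u_k]\,\|v_k\|_{H^1}+\|w_k\|_{H^1}+1+[u_k]\big),
$$

which is bounded in $L^{4/3}(0,T)$. By weak compactness and (F3), a subsequence satisfies

$$
\begin{gathered}
(u_k,w_k,v_k)\rightharpoonup(u,w,v)\ \text{ in }L^2(H^1),\qquad p_k\rightharpoonup p\ \text{ in }L^{4/3}(L^2),\\
\partial_tu_k\rightharpoonup\partial_tu\ \text{ in }L^{4/3}((H^1)'),\qquad u_k\to u\ \text{ in }L^2(L^2)\cap C((H^1)').
\end{gathered}
$$

In particular $u(0)=u_0$, and

$$
\int_0^T[u_k-u]^2\,dt\le\|u_k-u\|_{L^2(L^2)}\|u_k-u\|_{L^2(H^1)}\to0.\tag{3.5}
$$

By (2.1), we may assume that $u_k\to u$ almost everywhere in $Q$ and on $\Sigma$.

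Fix $h\in H^1$, $z\in V_j$ and $\delta\in C_c^\infty(0,T)$. For $k\ge j$, multiply the approximate equations by $\delta$ and integrate in time. Every nonlinear term other than $b$ converges by (F4). For $W'(u_k)$ this uses that it is bounded in $L^\infty(L^2)$, since $\Psi_\varphi$ grows at most cubically and $H^1\subset L^6$.

For the transport term, write

$$
b(u_k,v_k,z)-b(u,v,z)=b(u_k-u,v_k,z)+b(u,v_k-v,z).
$$

The first summand tends to zero in $L^1(0,T)$ by (2.2) and (3.5). The integral of the second against $\delta$ tends to zero because $y\mapsto\int_0^T\delta\,b(u,y,z)\,dt$ is a bounded linear functional on $L^2(H^1)$. As (2.2) treats its last two arguments alike, the same reasoning applies to the force $b(u_k,h,w_k)$.

The union of the spaces $V_j$ is dense in the separable space $H^1$. Hence (2.4) holds for almost every $t$ and all $h,z\in H^1$. By (F4), $\sqrt{\eta(\varphi_k)}\,Dv_k\rightharpoonup\sqrt{\eta(\varphi)}\,Dv$ in $L^2(Q)$. The limit therefore inherits (3.4) by lower semicontinuity.

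**Step 4: Regularity of the limit.** By (2.4d), $\varphi(t)$ is a weak solution of

$$
-\gamma\varepsilon\Delta\varphi=\mu-N_\varphi(u)-\gamma\varepsilon^{-1}\Psi_\varphi(\varphi),\qquad\partial_{\mathbf n}\varphi=0 .
$$

Estimate (3.4) bounds $\mu-N_\varphi(u)$ in $L^2(H^1)$ and $\Psi_\varphi(\varphi)$ in $L^\infty(L^2)$. So (F2) bounds $\varphi$ in $L^2(H^2)$. By the chain rule and Agmon's inequality,

$$
\|\nabla\Psi_\varphi(\varphi)\|\le C(1+\|\varphi\|_{L^\infty}^2)\|\nabla\varphi\|\le C(1+\|\varphi\|_{H^2}).
$$

Thus $\Psi_\varphi(\varphi)$ is bounded in $L^2(H^1)\subset L^2(L^6)$. Applying (F2) again and interpolating, we obtain

$$
\|\varphi\|_{L^2(H^3)}+\|\varphi\|_{L^4(H^2)}\le C.\tag{3.6}
$$

The bound for $\sigma$ in $L^4(L^2_\Gamma)$ follows from (2.1). In $\operatorname{div}(u\otimes v)=(\nabla u)v+S_v(u)u$, the last term is bounded in $L^\infty(L^2)$. For the first term, Hölder's inequality gives

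$$
\begin{aligned}
\|(\nabla\varphi)v\|_{L^{4/3}(L^{3/2})}+\|(\nabla\sigma)v\|_{L^1(L^1)}&\le\big(\|\nabla\varphi\|_{L^4(L^6)}+\|\nabla\sigma\|_{L^2(L^2)}\big)\|v\|_{L^2(L^2)}\le C,\\
\|(\nabla\varphi)v\|_{L^2(L^{3/2})}+\|(\nabla\sigma)v\|_{L^1(L^{3/2})}&\le\big(\|\nabla\varphi\|_{L^\infty(L^2)}+\|\nabla\sigma\|_{L^2(L^2)}\big)\|v\|_{L^2(L^6)}<\infty .
\end{aligned}
$$

The first line completes (2.5). The second gives the integrability required in Definition 2.3. Since $L^{3/2}\subset(H^1)'$, it also gives $\partial_t\varphi\in L^2((H^1)')$ through (2.4c).

It remains to prove $\varphi\in C(H^1)$, which implies $\varphi|_\Gamma\in C(L^2_\Gamma)$. We use the classical Lions–Magenes argument. For $k>j$ put

$$
y=(P_k-P_j)\varphi,\qquad\psi_{jk}=y-\Delta y=(P_k-P_j)(\varphi-\Delta\varphi).
$$

The last equality holds because $\partial_{\mathbf n}\varphi=0$. Then $\frac d{dt}\|y\|_{H^1}^2=2\langle\partial_t\varphi,\psi_{jk}\rangle$, whence

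$$
\|y\|_{C(H^1)}^2\le\frac1T\|y\|_{L^2(H^1)}^2+2\int_0^T|\langle\partial_t\varphi,\psi_{jk}\rangle|\,dt.\tag{3.7}
$$

By (3.6) and dominated convergence, $y$ and $\psi_{jk}$ tend to zero in $L^2(H^1)$ as $j,k\to\infty$. So $P_k\varphi$ is a Cauchy sequence in $C(H^1)$, and its limit is $\varphi$. ∎

## 4. The Darcy limit and the (MCHD) system

**Proof of Theorem 2.6.** The upper bounds $\eta_1$ and $\lambda_*$ can be chosen independently of $n$. Hence (2.5) and (3.6) hold uniformly in $n$.

**Step 1: Compactness.** By (2.1) and (3.6), $\nabla\varphi_n$ is bounded in $L^8(L^3)$. Since $\|f\|_{L^4}\le\|f\|^{1/4}\|f\|_{L^6}^{3/4}$, the sequence $\sigma_n$ is bounded in $L^{8/3}(L^4)$. Therefore

$$
\|(\nabla\varphi_n)v_n\|_{L^{8/5}(L^{6/5})}+\|\sigma_n\otimes v_n\|_{L^{8/7}(L^{4/3})}\le C.\tag{4.1}
$$

By (2.4c), $\partial_t\varphi_n$ is then bounded in $L^{8/5}((H^1)')$ and $\partial_t\sigma_n$ in $L^{8/7}((W^{1,4}_0)')$. Weak compactness, (F3) and (2.1) give the convergences in (a), except that $\sigma_n$ converges at first in $C((W^{1,4}_0)')$ rather than in $C((H^1)')$.

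To improve this, let $\kappa>0$. The unit ball of $H^1$ is covered by finitely many $L^2$ balls of radius $\kappa$ with centers in $C_c^\infty(\Omega)$. Hence

$$
\|f\|_{(H^1)'}\le\kappa\|f\|+C_\kappa\|f\|_{(W^{1,4}_0)'}\qquad\text{for }f\in L^2 .
$$

Applied to $\sigma_n(t)-\sigma_j(t)$, this shows that $\sigma_n$ is a Cauchy sequence in $C((H^1)')$.

**Step 2: The limit equations.** As (3.5) holds for $u_n$, Step 3 of Section 3 applies to every term except the viscous and the transport terms. The viscous terms vanish, because

$$
\|\eta_n(\varphi_n)Dv_n\|_{L^2(Q)}+\|\lambda_n(\varphi_n)\operatorname{div}v_n\|_{L^2(Q)}\le C\big(\sup\eta_n^{1/2}+\sup\lambda_n\big)\to0 .
$$

Each product in (4.1) has one factor converging strongly and one converging weakly in $L^2(Q)$. The products therefore converge weakly, in the spaces of (4.1), to $(\nabla\varphi)v$ and $\sigma\otimes v$. The product rule for $\operatorname{div}(u\otimes v)$ extends by density to $u\in H^1$ and $v\in L^2_{\rm div}$, and it shows that $\operatorname{div}(\sigma\otimes v)\in L^1(Q)$. For $\xi\in W^{1,4}_0\subset L^\infty$ we have

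$$
\int_\Omega\operatorname{div}(\sigma\otimes v)\cdot\xi\,dx=-\int_\Omega(\sigma\otimes v):\nabla\xi\,dx,
$$

and likewise for $\sigma_n,v_n$. This proves (2.4c) for $z\in H^1\times W^{1,4}_0$.

The limit of (2.4a) is

$$
-(p,\operatorname{div}h)=\int_\Omega f\cdot h\,dx\quad\text{for all }h\in H^1,\qquad f:=(\nabla u)^\top w-\nu v\in L^1(L^{3/2}).
$$

Choosing $h\in C_c^\infty(\mathbb R^d)$ shows that the zero extension of $p$ to $\mathbb R^d$ has the zero extension of $f$ as its gradient. Thus $\nabla p=f$ and, as $\Omega$ is smooth, $p\in L^1(W^{1,3/2}_0)$.

**Step 3: Continuity in time.** Weak continuity in $H^1$ follows from $\varphi\in C(L^2)\cap L^\infty(H^1)$. Let $d=2$. Ladyzhenskaya's inequality $\|\cdot\|_{L^4}\le C[\,\cdot\,]$ and (3.6) give $\nabla\varphi\in L^8(L^4)$, so that

$$
\partial_t\varphi\in L^2((H^1)')+L^{8/5}(L^{4/3}).
$$

The functions $\psi_{jk}$ in (3.7) tend to zero in $L^2(H^1)\cap L^4(L^2)$, and hence in $L^{8/3}(L^4)$. So (3.7) again yields $\varphi\in C(H^1)$. This proves (a).

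**Step 4: The nutrient boundary condition.** By the Dunford–Pettis theorem, a bounded sequence in $L^1(Q)$ is relatively weakly compact exactly when it is uniformly integrable. Under the hypothesis of (b), $\operatorname{div}(\sigma_n\otimes v_n)$ thus converges weakly in $L^1(Q)$ to its distributional limit $\operatorname{div}(\sigma\otimes v)$. Since $W^{1,4}\subset L^\infty$, it also converges weakly in $L^1((W^{1,4})')$. The other terms in the equation for $\partial_t\sigma_n$ converge weakly in $L^2((H^1)')$. Hence $\partial_t\sigma_n\rightharpoonup\partial_t\sigma$ in $L^1((W^{1,4})')$, and (2.4c) holds for $z\in H^1\times W^{1,4}$. ∎

**Remark 4.1.** Theorem 3.7 of [10] asserts more than Theorem 2.6 in two respects.

(i) It states the conclusion of (b) without the hypothesis, inferring weak convergence in $L^1(Q)$ from boundedness. By the Dunford–Pettis theorem, our hypothesis is necessary for that conclusion, and it does not follow from the bounds (2.5). On the unit disc, take

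$$
\sigma_n=n^{-1/2}\operatorname{Re}(x_1+ix_2)^n,\qquad v_n=\nabla\sigma_n .
$$

Then $\sigma_n\rightharpoonup0$ in $H^1$, $v_n\rightharpoonup0$ in $L^2$ and $\operatorname{div}v_n=0$. However, $\operatorname{div}(\sigma_nv_n)=n|x|^{2n-2}$ has integral $\pi$ and concentrates on $\Gamma$. These functions are not solutions of (1.1), so they show only that a further argument is needed.

(ii) It states $\varphi\in C(H^1)$ also for $d=3$, by reference to the Brinkman case. That argument uses $\partial_t\varphi\in L^2((H^1)')$, whereas only the exponent $8/5$ is available in the limit.

We do not know whether these two stronger assertions hold, and we do not claim them.
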